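\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The Curve Diffusion Flow with a Contact Angle for Critical and Incompatible Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the curve diffusion flow of a planar curve whose endpoints slide on a line, with contact angle $\alpha\in(0,\pi)$ and without flux. Abels and Butz started this flow from curves of class $W_2^\gamma$, $\gamma>\frac32$, which meet the line at the angle $\alpha$. We replace their regularity assumption by a scale invariant flatness condition, under which we prove existence and geometric uniqueness. It covers $W_2^{3/2}$, $C^1$, and certain curves of infinite length. Existence persists if the initial curve has finitely many corners of any size and meets the line at any transversal angles. For this we construct self-similar solutions for all wedge and contact angles, which solves Mullins' grooving problem for immersed curves without a smallness assumption. The exponent $\frac32$ is optimal: some curve lies in $W_2^\gamma$ for all $\gamma<\frac32$, but no smooth solution attains it with convergence of the length.
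\end{abstract}

\noindent{\bf AMS-Classification:} 53E40, 35K35, 35K59, 35C06

\section{Introduction and Main Results}\label{intro}

A crystal surface can change its shape by transporting atoms along itself. Mullins \cite{Mu} used this mechanism to explain the grooves that appear where a grain boundary meets the surface. For planar curves his law is known as the curve diffusion flow. Its version with boundary contact also arises as a formal limit of degenerate Cahn--Hilliard equations, see Garcke and Novick-Cohen \cite{GN}. In Mullins' problem the initial curve violates the angle condition, and this violation is what drives the motion. We ask from which curves the flow can be started.

We identify $\R^2$ with $\C$. A \emph{curve} is a non-constant continuous map $[0,1]\to\C$ with endpoints in $\R$. Its length is $L[\,\cdot\,]$, and
$d(f,g)=\inf_\varphi\|f-g\circ\varphi\|_\infty$
is the Fr\'echet distance, where $\varphi$ runs through the increasing homeomorphisms. For regular curves, $s$, $\tau$, $n=i\tau$, $\kappa$, and $V$ denote arc length, unit tangent, unit normal, curvature, and normal velocity. The problem is
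\begin{align}
V&=-\partial_s^2\kappa &&\text{for }\sigma\in[0,1],\label{flow}\\
f(t,\sigma)&\in\R,\quad \tau\in\{e^{i\alpha},e^{-i\alpha}\} &&\text{for }\sigma\in\{0,1\},\label{angle}\\
\partial_s\kappa&=0 &&\text{for }\sigma\in\{0,1\}.\label{flux}
\end{align}
The condition on $\tau$ says that $n$ and $(0,-1)$ enclose the angle $\pi-\alpha$. A \emph{solution} is a family of regular curves $f\in C^\infty((0,T]\times[0,1];\C)$ satisfying \eqref{flow}--\eqref{flux}. It has the \emph{initial curve} $f_0$ if $d(f(t),f_0)\to0$ as $t\to0$.

Abels and Butz \cite{AB1} proved local well-posedness for small height functions of class $W_2^\gamma$, $\gamma=4\mu-2\in(\frac32,2]$, which satisfy the angle condition. Their solutions have four derivatives in $L_2$ with the time weight $t^{1-\mu}$, $\mu\in(\frac78,1]$. In \cite{AB2} they extended existence to all regular $W_2^\gamma$-curves satisfying \eqref{angle}. For entire graphs, Koch and Lamm \cite{KL} treated data with small Lipschitz constant; see also Chen, Hu, and Nguyen \cite{CHN}. Self-similar grooves of small slope were found by Asai and Giga \cite{AG} for a linearized flux condition, and by Asai and Kohsaka \cite{AK} for \eqref{flux}. Giga and Katayama \cite{GK} allow any contact angle and any dimension, for graphs over a half-space whose gradient is uniformly close to that of a plane with the prescribed angle. These results leave room only for small corners and a small defect in the angle. For large ones, self-similar profiles were computed numerically in \cite{WMVD} and \cite{ACFM}.

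Our strategy is to use a height function, as in \cite{AB1}, but over a reference curve that moves. At time $t$ this curve is a smoothing of $f_0$ at the scale $t^{1/4}$, with a self-similar solution inserted at each corner. The height function is found by a contraction argument in scale invariant H\"older norms of the kind used in \cite{GK}. The self-similar solutions need not be stable for this to work. The initial curves are the following.

\begin{definition}[Flat Arcs, Admissible Curves]\label{adm}
\leavevmode
\begin{enumerate}
\item Let $c$ be a continuous arc of diameter at least $r_0>0$. Prolong it by an incoming and an outgoing half-line, whose unit tangents are called the \textbf{end directions}. The arc is \textbf{$(\eps,r_0)$-flat} if the prolongation satisfies
\begin{equation}\label{three}
|c(a)-c(x)|+|c(x)-c(b)|\le(1+\eps)|c(a)-c(b)|
\end{equation}
whenever $a<x<b$ and $\operatorname{diam}c([a,b])\le r_0$.
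\item A curve is \textbf{$\eps$-admissible} if points $0=\sigma_0<\dots<\sigma_p=1$ divide it into $(\eps,r_0)$-flat arcs, for some $r_0$, and each $\sigma_j$ is of one of two types.
\begin{itemize}
\item A \textbf{compatible end}: $j\in\{0,p\}$ and the end direction is $e^{\pm i\alpha}$.
\item A \textbf{corner}: near $\sigma_j$ the adjacent arcs are regular of class $C^{1,\delta}$ for some $\delta\in(0,1)$, and the end directions are the one-sided unit tangents. If $0<j<p$, these are not opposite. If $j\in\{0,p\}$, the tangent is not horizontal.
\end{itemize}
\end{enumerate}
\end{definition}

Flat arcs may spiral, and they may have infinite length, as von Koch curves with a small angle do. Condition \eqref{three} with $\eps\to0$ as $r_0\to0$ is the asymptotic conformality of Pommerenke \cite{Po}. Our main theorem is the following.

\begin{thm}[Short Time Existence for Admissible Curves]\label{main}
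For each $\alpha\in(0,\pi)$ there are $\eps_0,\eps_*,C_0>0$ with the following properties.
\begin{enumerate}
\item Every $\eps_0$-admissible curve $f_0$ is the initial curve of a solution on some interval $(0,T]$, and for some constant $A$
\begin{equation}\label{est}
\|\kappa(t)\|_\infty\le At^{-1/4},\qquad d(f(t),f_0)\le At^{1/4}.
\end{equation}
At each endpoint, $\tau$ and the end direction of $f_0$ point into the same half-plane bounded by $\R$.
\item If $f_0$ is $(\eps,r_0)$-flat with compatible ends and $0<\eps\le\eps_0$, one can take $T=r_0^4/C_0$ and $A=C_0\sqrt\eps$. Up to reparametrization, $f$ is the only solution with initial curve $f_0$ such that for all small $t$
\begin{equation}\label{U}
\text{length}\le(1+\eps_*)\,\text{chord}\quad\text{for all subarcs of $f(t)$ of length at most }t^{1/4}.
\end{equation}
For $t\in(0,T]$, the constant speed parametrization of $f(t)$ depends continuously in $C^\infty$ on $f_0$, if these initial curves are given the distance $d$.
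\end{enumerate}
\end{thm}

\begin{cor}[Critical and Incompatible Data]\label{cor}
In both of the following cases there is a solution with initial curve $f_0$ and $L[f(t)]\to L[f_0]$ as $t\to0$.
\begin{enumerate}
\item The curve $f_0$ has constant speed, lies in $W_2^{3/2}$ or in $C^1$, and has one-sided tangents at the endpoints which satisfy \eqref{angle}. The solution is unique subject to \eqref{U}. If the prolongation of $f_0$, parametrized by arc length, is locally in $W_2^{3/2}$, then
\begin{equation}\label{maxreg}
\int_0^T\!\!\int\big|t^{1/8}\partial_s^2\kappa\big|^2\dd s\dd t<\infty .
\end{equation}
\item The curve $f_0$ is piecewise regular of class $C^{1,\delta}$, has no cusps, and is transversal to $\R$ at its endpoints.
\end{enumerate}
\end{cor}

Each case contains all initial curves of \cite{AB1,AB2}, and \eqref{maxreg} corresponds to the excluded value $\mu=\frac78$. The second case rests on the next result.

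\begin{thm}[Self-Similar Solutions for All Angles]\label{exp}
Let $\alpha,\beta\in(0,\pi)$. There is a smooth unit speed curve $\Gamma:[0,\infty)\to\C$ such that $(4t)^{1/4}\Gamma$ satisfies \eqref{flow},
\[
\Gamma(0)\in\R,\qquad\tau(0)=e^{i\alpha},\qquad\kappa'(0)=0,\qquad\int_0^\infty\kappa\dd s=\beta-\alpha,
\]
and, for some $s_0\in\R$, the difference $\Gamma(s)-(s+s_0)e^{i\beta}$ decays exponentially with all its derivatives.
\end{thm}

Mullins' problem is the case $\beta=\frac\pi2$. Finally, flatness is exactly the condition for a solution with small scaled curvature, and existence fails below the exponent $\frac32$.

\begin{thm}[Optimality]\label{sharp}
Let $\alpha\in(0,\pi)$.
\begin{enumerate}
\item A curve is the initial curve of a solution with $\|\kappa(t)\|_\infty=o(t^{-1/4})$ as $t\to0$ if and only if, for every $\eps>0$, it is $(\eps,r_0)$-flat with compatible ends for some $r_0$.
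\item There is a constant speed curve $f_0\in\bigcap_{\gamma<3/2}W_2^\gamma$, smooth except at one interior point and satisfying \eqref{angle} and \eqref{flux}, which is not the initial curve of any solution with $L[f(t)]\to L[f_0]$.
\end{enumerate}
\end{thm}

Some questions remain open. We do not prove uniqueness in the presence of large corners, nor that the profiles $\Gamma$ are graphs, nor continuity at $t=0$ in the norm of $W_2^{3/2}$. The curve in Theorem \ref{sharp}.2 has self-intersections, so it does not settle the case of arbitrary Lipschitz graphs.

Several ideas are borrowed. Hershkovits \cite{He} started mean curvature flow from Reifenberg flat sets by approximating them at every scale. Expanding solutions are inserted at singular points of networks in \cite{INS,LMPS}. The convexity identity \eqref{convex} was used by Rybka and Wheeler \cite{RW} to prove rigidity of solitons. The link between $W_2^{3/2}$ and square summable flatness appears in Bishop \cite{Bi}. Section \ref{opt} combines a relative energy, as in Kroemer and Laux \cite{KrL}, with the conservation of total curvature, which also underlies Chou's blow-up criterion \cite{Ch}.

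Section \ref{pre} collects the tools, and Section \ref{self} proves Theorem \ref{exp}. The reference curves and the equation for the height function are set up in Section \ref{red}. Section \ref{lin} solves the linear problems, Section \ref{con} proves Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{opt} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{pre}

\subsection{Parabolic Schauder Theory}

We write $C^{k+1/2}$ for the parabolic H\"older spaces in which one $t$-derivative counts as four $y$-derivatives. On a compact interval, a half-line, or the line, consider
\[
\partial_tu+\sum_{j\le4}a_j\partial_y^ju=g_0,\qquad
\sum_{j\le i}b_{ij}\partial_y^ju=g_i\quad\text{at the endpoints},\ i=1,3,
\]
where $a_4$, $|b_{11}|$, $|b_{33}|$ have positive lower bounds. The Lopatinskii--Shapiro condition holds, cf.\ the proof of Theorem 4.1 in \cite{AB1}. Let
$g=(g_0,g_1,g_3)\in D^k:=C^{k+1/2}\times C^{k+7/2}\times C^{k+3/2}$,
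and let the coefficients of each equation be bounded in the same space as its right-hand side. We use two results of Solonnikov \cite{So}.
\begin{itemize}
\item[(S1)] Let $k=0$, and let the initial value be in $C^{9/2}$ and satisfy the two boundary conditions. On any finite time interval there is a unique solution in $C^{9/2}$, and its norm is bounded by a constant times the norms of the data.
\item[(S2)] Let $Q'\subset Q$ be bounded rectangles, where $Q'$ has positive distance from the bottom of $Q$ and from the sides on which no boundary conditions are imposed. A $C^{9/2}$-solution on $Q$ lies in $C^{k+9/2}(Q')$, and
$\|u\|_{C^{k+9/2}(Q')}\le C(\|g\|_{D^k(Q)}+\sup_Q|u|)$.
\end{itemize}

\begin{rem}\label{boot}
Write a solution as a graph over a smooth family of curves satisfying \eqref{angle}, in a transversal direction which is horizontal at the ends. The height $u$ solves $\partial_tu+a\,\partial_y^4u=B$, with a linear first order boundary condition and a condition $\partial_y^3u=G$. Here $a>0$, $B$, and $G$ are smooth functions of $(t,y)$ and of the $y$-derivatives of $u$ up to order $1$, $3$, and $2$, respectively. By (S2), a bound in $C^{k+1/2}$, $k\ge4$, gives a bound in $C^{k+3/2}$ on a smaller rectangle, and hence bounds of every order.
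\end{rem}

\subsection{Nearly Straight Curves}

Let $\Lambda$ be a smooth regular curve of length at least $r$ satisfying \eqref{angle}. Fix a cut-off function $\zeta_0$ which equals $1$ near $0$ and vanishes on $[\frac14,\infty)$. Following \cite{AB1}, we set
\begin{equation}\label{N}
N=n+b\tau,\qquad b=b_0\,\zeta_0(s/r)+b_1\,\zeta_0\big((L[\Lambda]-s)/r\big),
\end{equation}
where $b_0,b_1\in\{\pm\cot\alpha\}$ make $N$ horizontal at the two ends.

\begin{lem}\label{graph}
Let $k\ge2$. Let $\Lambda,\Lambda'$ be smooth regular arcs of length at least $r$ with $d(\Lambda,\Lambda')\le\eta r$ and $r^{j+1}|\partial_s^j\kappa|\le\eta$ for $j\le k$. Assume either that both satisfy \eqref{angle} and $N$ is the field \eqref{N} of $\Lambda$, or that they have the same endpoints and $N$ is the normal of $\Lambda$. If $\eta$ is small in terms of $\alpha$ and $k$, then there is a unique $\rho$ such that $\Lambda+r\rho N$ is a reparametrization of $\Lambda'$ and
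\[
r^j|\partial_s^j\rho|\le C\eta\qquad\text{for }j\le k.
\]
If the data depend smoothly on a parameter, so does $\rho$.
\end{lem}

\begin{proof}
Let $r=1$ and choose a homeomorphism $\varphi$ with $|\Lambda'\circ\varphi-\Lambda|\le2\eta$. A subarc of $\Lambda$ with length in $[1,4]$ corresponds to a subarc of $\Lambda'$ of diameter at most $5$. By the curvature bound, the latter has length at most $6$. Thus both are $C\eta$-close in $C^{k+2}$ to the same oriented segment.

Extend the arcs slightly beyond their ends. The line $\Lambda(\sigma)+\R N(\sigma)$ is uniformly transversal to this segment, so it meets $\Lambda'$ exactly once within arc distance $1$ of $\Lambda'(\varphi(\sigma))$. By the implicit function theorem, the intersection point moves smoothly and with positive speed along $\Lambda'$, and $\rho$ satisfies the estimates. By assumption, ends are sent to ends.

Two matchings which displace points by $O(\eta)$ assign to each $\sigma$ two points of $\Lambda'$ whose arc distance is either $O(\eta)$ or larger than $1$. By continuity from $\sigma=0$, it is always $O(\eta)$. This gives uniqueness, and the implicit function theorem then gives smooth dependence.
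\end{proof}

\begin{lem}\label{reg}
For $k\ge4$ and $\eta\in(0,1)$ there is $\eps_*>0$ with the following property. If a solution satisfies $L[f(t)]\ge t^{1/4}$ and \eqref{U} on $(0,T]$, then $t^{(j+1)/4}|\partial_s^j\kappa|\le\eta$ on $(0,T]$ for all $j\le k$.
\end{lem}

\begin{proof}
Let $M(t)=\max_{j\le k}\|\partial_s^j\kappa(t)\|_\infty^{1/(j+1)}$. If the claim fails, there is a sequence of solutions with $\eps_*\to0$, for each of which $t^{1/4}M(t)>\eta$ at some time. For each of them choose $t_0>0$ so small that the maximum of $(t-t_0)^{1/4}M(t)$ over $[t_0,T]$ exceeds $\eta$. Let it be attained at $t_1$, and rescale so that $M(t_1)=1$. On $[t_1-\eta^4/2,t_1]$ we then have $M\le2$ and length at least $\eta/2$.

Hence the solutions are graphs over fixed lines on space-time rectangles of uniform size. Near an endpoint we use the tangent line and the horizontal direction. The heights have $k+2$ bounded space derivatives. By the equation and interpolation they are bounded in $C^{9/2}$, and Remark \ref{boot} bounds all derivatives at time $t_1$.

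Take subarcs of $f(t_1)$ of length $\eta/2$ containing a point where $M(t_1)$ is attained. After translation, a subsequence converges smoothly. The limit is a segment by \eqref{U}, which contradicts $M(t_1)=1$.
\end{proof}

\section{Self-Similar Solutions}\label{self}

The family $(4t)^{1/4}\Gamma$ satisfies \eqref{flow} if and only if
\begin{equation}\label{ode}
\Gamma'=e^{i\theta},\qquad\theta'=\kappa,\qquad\kappa''=-\langle\Gamma,n\rangle .
\end{equation}
We prescribe $(\Gamma,\theta,\kappa,\kappa')(0)=(x,\alpha,k,0)$ with $(x,k)\in\R^2$. The solution exists for all $s$, since $|\Gamma|\le|x|+|s|$. For $q=\langle\Gamma,\tau\rangle$ the Frenet equations give $q'=1-\kappa\kappa''$ and $\kappa'''=q\kappa$. Hence $w=(|\Gamma|^2+\kappa^2)^{1/2}$ satisfies
\begin{equation}\label{convex}
\tfrac12(w^2)''=(q+\kappa\kappa')'=1+\kappa'^2 .
\end{equation}
We integrate over $[0,\ell]$ and insert $q(\ell)=x\cos\theta(\ell)+\int_0^\ell\cos(\theta-\theta(\ell))\dd s$. This yields
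\begin{equation}\label{energy}
\int_0^\ell\big(\kappa'^2+1-\cos(\theta-\theta(\ell))\big)\dd s
=x\big(\cos\theta(\ell)-\cos\alpha\big)+\kappa(\ell)\kappa'(\ell).
\end{equation}
We first solve \eqref{ode} on a long interval with the end conditions
\begin{equation}\label{shoot}
\theta(\ell)=\beta,\qquad\kappa'(\ell)=0 .
\end{equation}
If these hold and $|(x,k)|\le R$, then \eqref{energy} shows that for $s\in[0,\ell]$
\begin{equation}\label{basic}
\int_0^\ell\kappa'^2\dd s\le2R,\qquad s-3R\le\langle\Gamma(s),e^{i\beta}\rangle\le|\Gamma(s)|\le s+R .
\end{equation}

\begin{lem}\label{apriori}
Let $B\subset(0,\pi)$ be compact. There are $R$ and $\ell_0$ such that \eqref{shoot} has no solution with $|(x,k)|=R$, $\beta\in B$, and $\ell\ge\ell_0$.
\end{lem}

\begin{proof}
Consider such a solution. The constants below depend only on $\alpha$. By \eqref{convex} and \eqref{basic},
\[
R^2-2Rs|\cos\alpha|+s^2\le w(s)^2\le(s+3R)^2 .
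\]
In particular $w\ge a_0(R+s)$ with $a_0>0$. For $\ell\ge3R$ we also get $\kappa(\ell)^2\le(\ell+3R)^2-(\ell-3R)^2=12R\ell$. Thus $|\kappa(\ell)|<w(\ell)/2$ if $\ell/R$ is large.

We claim that for large $R$
\begin{equation}\label{far}
|\Gamma(s)|\ge\tfrac12a_0(R+s)\qquad\text{on }[0,\ell].
\end{equation}
Where $|\kappa|\le w/2$, we have $|\Gamma|\ge\frac{\sqrt3}2w$. For any other $s$, let $s_1\in(s,\ell)$ be the next point with $|\kappa|=w/2$. On $[s,s_1]$ the centre of curvature $\Gamma+n/\kappa$ has derivative $-\kappa'n/\kappa^2$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\[
|\Gamma(s)-\Gamma(s_1)|\le\frac CR+C\int_0^\ell\frac{|\kappa'(u)|}{(R+u)^2}\dd u\le\frac CR .
\]
Since $|\Gamma(s_1)|\ge\frac{\sqrt3}2a_0(R+s)$, this proves \eqref{far}.

Consequently $\Gamma$ has a continuous argument $\phi$, and $\phi(0)\in\pi\mathbb Z$. We have $\phi'=-\langle\Gamma,n\rangle/|\Gamma|^2=\kappa''/|\Gamma|^2$. As $\kappa'$ vanishes at both ends, integration by parts gives
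\[
|\phi(\ell)-\phi(0)|\le2\int_0^\ell\frac{|\kappa'|}{|\Gamma|^3}\dd s\le\frac C{R^2}.
\]
On the other hand, $\cos(\phi(\ell)-\beta)\ge(\ell-3R)/(\ell+R)$ by \eqref{basic}. Since $B$ has positive distance from $\pi\mathbb Z$, this is impossible if first $R$ and then $\ell_0$ are chosen large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
\emph{Step 1: Finite intervals.} Apply Lemma \ref{apriori} to the interval $B$ with ends $\alpha$ and $\beta$. For $\ell\ge\ell_0$ let $G(x,k)=(\theta(\ell),\kappa'(\ell))$. On the disc of radius $R$, the map $G$ has the same Brouwer degree over $(\beta,0)$ as over $(\alpha,0)$.

If $G(x,k)=(\alpha,0)$, then $\theta\equiv\alpha$ by \eqref{energy}. Thus $k=0$ and $x\sin\alpha=\kappa''(0)=0$. Next let $(\dot x,\dot k)\in\ker DG(0)$, and let $\dot\theta$ be the corresponding variation of $\theta$. For the initial values $h(\dot x,\dot k)$, the right-hand side of \eqref{energy} is $O(h^3)$. The left-hand side is at least $\frac{h^2}2\int_0^\ell\dot\theta^2\dd s+O(h^3)$. Hence $\dot\theta\equiv0$, which gives $\dot k=\dot\theta'(0)=0$ and $\dot x\sin\alpha=\dot\theta'''(0)=0$. The degree is therefore $\pm1$, and \eqref{shoot} has a solution with $|(x,k)|<R$.

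\emph{Step 2: The limit $\ell\to\infty$.} By \eqref{basic} and $|\kappa''|\le|\Gamma|$,
\[
|\kappa(s)|\le R+\sqrt{2Rs},\qquad|\kappa'(s)|^3\le3\int_0^s\kappa'^2|\kappa''|\le6R(R+s).
\]
So \eqref{convex} gives $q=s+O(s^{5/6})$ for $1\le s\le\ell$, uniformly in $\ell$. Together with \eqref{basic}, this shows that $\Gamma(s)/s$ and $\tau(s)$ tend to $e^{i\beta}$ as $s\to\infty$, uniformly in $\ell\ge s$. Because $\theta(\ell)=\beta$, also $\theta(s)\to\beta$ uniformly. Along a sequence $\ell\to\infty$ the initial values converge. The limit solves \eqref{ode} on $[0,\infty)$ with $\theta\to\beta$, $q/s\to1$, and $\kappa=O(s^{1/2})$.

\emph{Step 3: Decay.} Let $\zeta\ge0$ be a translate of a fixed cut-off function, equal to $1$ on $[j,j+1]$ and supported in $J=[j-1,j+2]$. Testing $\kappa'''=q\kappa$ with $\zeta\kappa$ gives
\[
\int\zeta q\kappa^2=\tfrac32\int\zeta'\kappa'^2-\tfrac12\int\zeta'''\kappa^2 .
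\]
In $L_2(J)$ we have $\|\kappa'\|^2\le C\|\kappa\|^{4/3}\|\kappa'''\|^{2/3}+C\|\kappa\|^2\le Cj^{2/3}\|\kappa\|^2$. Thus $I_j=\int_j^{j+1}\kappa^2$ satisfies $I_j\le Cj^{-1/3}(I_{j-1}+I_j+I_{j+1})$ for large $j$. The finite numbers $I_j^*=\sup_{l\ge j}2^{-l}I_l$ then satisfy $I_j^*\le Cj^{-1/3}I^*_{j-1}$, so $I_j$ decays faster than any exponential.

By the equations for $\kappa'''$ and $q'$, the same decay holds for $\kappa$ and all its derivatives. Hence $\Gamma(s)-se^{i\beta}$ converges exponentially fast. Its limit is parallel to $e^{i\beta}$, since $\langle\Gamma,n\rangle=-\kappa''\to0$.
\end{proof}

At a corner with incoming tangent $e_-$ and outgoing tangent $e_+$, define the tangent cone by $K(y)=ye_\pm$ for $\pm y\ge0$. Its domain $Y$ is $\R$ at an interior corner and a half-line at an endpoint.

\begin{cor}\label{model}
For every corner there is a smooth regular $E:Y\to\C$ such that $t^{1/4}E(\xi/t^{1/4})$ satisfies \eqref{flow}, as well as \eqref{angle} and \eqref{flux} on $\partial Y$, and $E-K$ decays exponentially with all derivatives as $|y|\to\infty$.
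\end{cor}

\begin{proof}
At an endpoint, reparametrize $\sqrt2\,\Gamma$ so that $y=\sqrt2(s+s_0)$ for large $s$. The remaining configurations follow by reflections in the coordinate axes and reversal of orientation. In each of them the boundary tangent and the asymptotic tangent point into the same half-plane.

At an interior corner with turning angle $\vartheta\in(-\pi,\pi)$, apply Theorem \ref{exp} with the angles $\frac\pi2$ and $\frac{\pi+\vartheta}2$. By uniqueness for \eqref{ode}, the continuation to $s<0$ is $\Gamma(-s)=\overline{\Gamma(s)}$. This curve turns by $\vartheta$, and we rotate and reparametrize $\sqrt2\,\Gamma$.
\end{proof}

\section{Reduction to a Partial Differential Equation over a Moving Reference Curve}\label{red}

From now on $r=r(t)=t^{1/4}$. Let $\Phi(t,\cdot)$, $0<t\le T$, be a smooth family of regular arcs. The \emph{chart} at $z=(t_0,\sigma_0)$ has the coordinates $t/t_0\in[\frac12,1]$ and $y\in[-1,1]$. Here $r(t_0)y$ is the signed arc length of $\Phi(t_0,\cdot)$ measured from $\sigma_0$, and the range of $y$ is truncated at the ends. In these coordinates we put
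\[
\omega(z)=\big\|r(t_0)^{-1}(\Phi-\Phi(z))-y\,\tau(z)\big\|_{C^{10}},
\]
where the norm contains all derivatives in both variables up to order ten. We call $\Phi$ \emph{$\eta$-straight} if $\omega\le\eta$ and $L[\Phi(t)]\ge r$ throughout.

\subsection{Smoothing of Flat Arcs}

\begin{lem}\label{ref}
Let $c$ be $(\eps,r_0)$-flat, with $\eps$ small, and let $T/r_0^4$ be at most a small absolute constant. There is a $C\sqrt\eps$-straight family $\Phi$ on $(0,T]$ with the following properties.
\begin{enumerate}
\item $d(\Phi(t),c)\le C\sqrt\eps\,r$ and $L[\Phi(t)]\le(1+C\sqrt\eps)L[c]$.
\item Up to arc distance $r/4$ from each end, $\Phi(t,\cdot)$ is a time independent parametrization of a segment, which has the endpoint and the end direction of $c$.
\item Each $z$ has a corresponding subarc $J_z$ of the prolongation, of diameter at most $Cr$, around the point matched with $\Phi(z)$. Let $r\eps(z)$ be the supremum of $|c(a)-c(x)|+|c(x)-c(b)|-|c(a)-c(b)|$ over $a<x<b$ in $J_z$. Then $\omega(z)\le C\sqrt{\eps(z)}$, and $\tau(z)$ is within $C\sqrt{\eps(z)}$ of the direction of the chord of $J_z$.
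\end{enumerate}
\end{lem}

\begin{proof}
Fix $r\le r_0/100$. Starting from the first endpoint, mark each next point of $c$ at which the distance from the previous mark reaches $2r$. Replace the last mark by the second endpoint. By \eqref{three}, the resulting polygon has edge lengths in $[r,4r]$. The corresponding subarcs have diameter at most $8r$. Again by \eqref{three}, consecutive edges, including the two half-lines, differ in direction by at most $C\sqrt\eps$, and each subarc lies within $C\sqrt\eps\,r$ of its edge.

For $a<x<x'<b$, where $[a,b]$ parametrizes one subarc, two applications of \eqref{three} give
\[
|c(a)-c(x)|+|c(x)-c(x')|+|c(x')-c(b)|\le(1+\eps)^2|c(a)-c(b)|.
\]
So the projection of the subarc onto its edge never falls more than $C\eps r$ below its running maximum. The polygon therefore has Fr\'echet distance at most $C\sqrt\eps\,r$ from $c$.

Mollify its arc length parametrization at the scale $r/8$. Near each end, use a cut-off function to pass to the segment in the end direction, so that the first and last $r/2$ of length are straight. The resulting arc satisfies the two estimates in 1, and $r^{j+1}|\partial_s^j\kappa|\le C_j\sqrt\eps$ for all $j$.

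Let $\Lambda_k$ be this arc for $r_k=2^{-k}T^{1/4}$. Parametrize $\Lambda_0$ with unit speed near its ends. By Lemma \ref{graph} we can parametrize the others successively as $\Lambda_{k+1}=\Lambda_k+r_k\rho_kn$, with $r_k^j|\partial_s^j\rho_k|\le C\sqrt\eps$ for $j\le12$. Note that $\rho_k=0$ up to distance $r_k/4$ from the ends. Set
\[
\Phi(t,\cdot)=\Lambda_k+\zeta(r/r_k)\,r_k\rho_kn\qquad\text{for }r_{k+1}\le r\le r_k,
\]
where $\zeta$ is smooth, equal to $1$ near $\frac12$ and to $0$ near $1$. This family is $C\sqrt\eps$-straight and satisfies 1 and 2.

The estimates at $z$ involve only boundedly many edges at scales comparable to $r$. They use \eqref{three} only to bound the excess in the triangle inequality by $C\eps r$. Using the bound $r\eps(z)$ instead gives 3.
\end{proof}

\subsection{Insertion of the Self-Similar Solutions}

Let $f_0$ be $\eps$-admissible, and let $\Phi^0$ be the concatenation of the families which Lemma \ref{ref} provides for its arcs. If there are no corners, we set $\Phi=\Phi^0$. Otherwise we fix a small $a>0$ and restrict to $T^{1/4}\ll a$. Here and in Section \ref{con}, constants $C$ depend only on $\alpha$, and constants $C_1$ may depend on $f_0$ but not on $a$ or $T$. Terms $o(1)$ tend to zero as $T\to0$ for fixed $f_0$ and $a$.

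Near a corner located at $P$ we have $\eps(z)\le C_1r^{2\delta}$, and hence $\omega\le C_1r^\delta$ for the pieces of $\Phi^0$. Put $\xi=\langle\Phi^0-P,e_\pm\rangle$ on the two sides. By Lemma \ref{ref}.3, the tangent of $\Phi^0$ is within $C_1(r+|\xi|)^\delta$ of $e_\pm$. Thus $(t,\xi)$ are coordinates on a neighbourhood $\{|\xi|<6a\}$ of the corner. They are smooth across it by Lemma \ref{ref}.2 and our choice of unit speed. The function
\[
h=\Phi^0-P-K(\xi)
\]
vanishes for $|\xi|\le r/4$ and satisfies
\begin{equation}\label{h}
r^{4l+j-1}|\partial_t^l\partial_\xi^jh|\le C_1(r+|\xi|)^\delta\qquad\text{for }1\le l+j\le10 .
\end{equation}
For $j=1,\dots,4$ let $\chi_j$ be a cut-off function of $\xi/a$, equal to $1$ for $|\xi|\le ja$ and to $0$ for $|\xi|\ge(j+\frac12)a$. We define
\[
\Phi=\Phi^0+\chi_4\,r\,(E-K)(\xi/r).
\]
The neighbourhoods of different corners are disjoint, and expressions containing $\chi_j$ are always summed over the corners. For $|\xi|\le4a$ we have $\Phi=P+rE(\xi/r)+h$. So for small $a$, the family $\Phi$ is smooth and regular, satisfies \eqref{angle} and \eqref{flux}, and has $\omega\le C_1$ and $d(\Phi(t),f_0)\le C_1r$.

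\subsection{The Equation for the Height Function}

Let $\Phi$ be any family with bounded $\omega$ and $L[\Phi(t)]\ge r$ which satisfies \eqref{angle}, and let $N$ be given by \eqref{N}. For $f=\Phi+r\rho N$ we set
\[
\cF(\rho)=\Big(r^3(V+\partial_s^2\kappa)[f],\ \ \langle\partial_sf,n\rangle\big|_{\sigma=0,1},\ \ r^2(\partial_s\kappa)[f]\big|_{\sigma=0,1}\Big).
\]
In the middle entry, $\partial_s$ and $n$ belong to $\Phi$. The endpoints of $f$ lie on $\R$ by the choice of $N$. For small $\rho$, the equation $\cF(\rho)=0$ therefore says that $f$ satisfies \eqref{flow}--\eqref{flux} with the end tangents of $\Phi$.

Let $[\rho]_z$ be the $C^{9/2}$-norm of a function and $[g]_z$ the $D^0$-norm of a triple, both in the chart at $z$. For a positive weight $m$, the Banach spaces $\mathbb E_m$ and $\mathbb F_m$ are defined by the norms
\[
\|\rho\|_m=\sup_z\frac{[\rho]_z}{m(z)},\qquad\|g\|_m=\sup_z\frac{[g]_z}{m(z)}.
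\]
Write $\cF(\rho)=\cF(0)+\cL\rho+\cQ(\rho)$ with $\cL=D\cF(0)$. In a chart, the three entries of $\cF$ are smooth functions of the derivatives of $\rho$ of parabolic order at most $4$, $1$, and $3$, and of the derivatives of $N$ and the rescaled $\Phi$ up to order four. H\"older spaces are algebras, so
\begin{equation}\label{Q}
[\cQ(\rho)-\cQ(\rho')]_z\le C\big([\rho]_z+[\rho']_z\big)[\rho-\rho']_z\qquad\text{if }[\rho]_z,[\rho']_z\le1/C .
\end{equation}
Here $C$ depends only on $\alpha$ where $\omega$ is small. Near the corners it has to be replaced by $C_1$.

If $\Phi$ is a line at rest, then $V=\partial_t(r\rho)$ and $\kappa=\partial_s^2(r\rho)$ to first order, whatever $b$ is. In that case $\cF(0)=0$ and $\cL$ equals
\[
\cL_0\rho=\big(r^3(\partial_t+\partial_s^4)(r\rho),\ r\partial_s\rho|_{\sigma=0,1},\ r^3\partial_s^3\rho|_{\sigma=0,1}\big).
\]
We define $\cL_0$ by this formula for every family. Wherever $\Phi$ is $\eta$-straight with small $\eta$, comparison with the line at rest gives
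\begin{equation}\label{L0}
[\cF(0)]_z\le C\omega(z),\qquad[(\cL-\cL_0)\rho]_z\le C\eta[\rho]_z .
\end{equation}

\section{The Linear Problem}\label{lin}

We use repeatedly that a bounded solution of $\partial_tu+\partial_y^4u=0$ on the line is given by convolution with a self-similar integrable kernel. Hence, with an absolute constant $C_*$,
\begin{equation}\label{kernel}
\|u(t)\|_\infty\le C_*\|u(t')\|_\infty\qquad\text{for }t'<t .
\end{equation}

\begin{lem}[Straight Families]\label{linflat}
There are absolute constants $\eta_1,C>0$ with the following property. If $\Phi$ is $\eta_1$-straight and
\begin{equation}\label{weight}
-\eta_1\le t\,\partial_t\log m\le1,\qquad|r\,\partial_s\log m|\le\eta_1,
\end{equation}
then $\cL_0:\mathbb E_m\to\mathbb F_m$ is invertible and $\|\cL_0^{-1}\|\le C$.
\end{lem}

\begin{proof}
The weight is comparable on neighbouring charts, so (S2) gives
\[
\|\rho\|_m\le C\big(\|\cL_0\rho\|_m+\sup|\rho|/m\big).
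\]
Suppose that the last term cannot be dropped for any $\eta_1$ and $C$. Then there is a sequence of families, weights, and functions with $\eta_1\to0$, $\|\cL_0\rho\|_m\to0$, and $\sup|\rho|/m=1$. Choose points $z$ with $|\rho(z)|\ge m(z)/2$, and rescale so that $z$ lies at time $1$ and $m(z)=1$. Use the arc length $y$ of $\Phi(1,\cdot)$, measured from $z$, as the space variable.

On compact subsets of $\{0<t\le1\}$ we have $|\partial_y\Phi|\to1$ in $C^9$, and $\limsup m\le1$ by \eqref{weight}. A subsequence of the functions $r\rho$ thus converges to a solution of $\partial_tu+\partial_y^4u=0$ with
\[
|u|\le t^{1/4},\qquad|u(1,0)|\ge\tfrac12 .
\]
Its spatial domain is an interval of length at least $1$, and $\partial_yu=\partial_y^3u=0$ at the finite ends. Even reflection extends $u$ to the line. Letting $t'\to0$ in \eqref{kernel} gives $u=0$, a contradiction. Hence $\|\rho\|_m\le C\|\cL_0\rho\|_m$.

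For $g\in\mathbb F_m$, multiply $g$ by $\zeta(t/t')$, where $\zeta=0$ on $(0,1]$ and $\zeta=1$ on $[2,\infty)$. By (S1) the corresponding problem has a solution which vanishes for $t\le t'$. These solutions are uniformly bounded in $\mathbb E_m$. As $t'\to0$, a subsequence converges locally to a solution of $\cL_0\rho=g$.
\end{proof}

For a corner, let $\cL_E$ be the operator $\cL$ of the family $rE(\xi/r)$ on $(0,T]\times Y$. It may have a kernel, so we only look for a right inverse.

\begin{lem}[Self-Similar Families]\label{linexp}
For all sufficiently small $\lambda>0$, the operator $\cL_E:\mathbb E_{r^\lambda}\to\mathbb F_{r^\lambda}$ has a bounded linear right inverse $\cR_E$, with norm independent of $T$.
\end{lem}

\begin{proof}
The operator commutes with the dilations $(t,\xi)\mapsto(M^4t,M\xi)$, so we may take $T=1$. It is defined for all $t>0$. On compact time intervals its coefficients are bounded with all derivatives, and as $|\xi|\to\infty$ they tend to those of $r^3(\partial_t+\partial_\xi^4)(r\,\cdot)$.

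\emph{Step 1: The period map.} Let $X$ be the space of complex valued $\varphi\in C^{9/2}(Y)$ satisfying the homogeneous boundary conditions at $t=1$. For $M\ge2$ define $S:X\to X$ by $S\varphi=\rho(M^4,M\,\cdot)$, where $\cL_E\rho=0$ and $\rho(1)=\varphi$. By (S1), $S$ is bounded. By (S2) and scaling,
\[
\|S\varphi\|_X\le C_E\sup\{|\rho(t,\xi)|:M^4/2\le t\le M^4,\ \xi\in Y\},
\]
with $C_E$ independent of $M$. We fix $M\ge4C_*C_E$.

Let $\varphi_l$ be bounded in $X$ and tend to zero locally uniformly. By compactness and uniqueness in (S1), the solutions $\rho_l$ tend to zero locally uniformly on $[1,M^4]\times Y$. If $|\xi_l|\to\infty$ and $\rho$ is a limit of $\rho_l(t,\cdot+\xi_l)$, then \eqref{kernel} applies to $r\rho$. This gives $|\rho|\le C_*r^{-1}\limsup\|\varphi_l\|_X$. Together, these facts yield
\begin{equation}\label{ess}
\limsup\|S\varphi_l\|_X\le\tfrac12\limsup\|\varphi_l\|_X .
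\end{equation}

\emph{Step 2: The spectrum.} Let $|\nu|>\frac12$, let $\varphi_l$ be bounded in $X$, and suppose that $(\nu-S)\varphi_l$ converges. A subsequence of $\varphi_l$ tends locally uniformly to some $\varphi\in X$. Then $(\nu-S)(\varphi_l-\varphi)$ converges in $X$ and tends to zero locally, so it tends to zero in $X$. Now \eqref{ess} forces $\varphi_l\to\varphi$ in $X$. Hence $\nu-S$ has finite dimensional kernel and closed range.

It is invertible for large $|\nu|$. By the stability of the index and the analytic Fredholm theorem, see \cite[Section IV.5]{Ka}, the spectrum of $S$ in $\{|\nu|>\frac12\}$ is discrete. For all small $\lambda>0$ it therefore misses the circle $|\nu|=M^\lambda$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle.

\emph{Step 3: The right inverse.} Extend $g\in\mathbb F_{r^\lambda}$ to $t>1$ by a bounded linear extension operator, so that it vanishes for $t\ge2$. Put $t_k=M^{4k}$. By a partition of unity in $\log t$, write $g=\sum_{k\in\mathbb Z}g^k$ with $g^k$ supported in $(t_{k-2},t_k)$. Solve $\cL_E\rho^k=g^k$ on $[t_{k-2},t_k]$ with initial value zero. Then $\psi_k=\rho^k(t_k,M^k\,\cdot)$ lies in $X$, and $\|\psi_k\|_X\le CM^{\lambda k}\|g\|$. The series
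\[
\varphi_k=\sum_{j\le k}S^{k-j}\Pi_-\psi_j-\sum_{j>k}\big(S|_{\Pi_+X}\big)^{k-j}\Pi_+\psi_j
\]
converge geometrically. They satisfy $\|\varphi_k\|_X\le CM^{\lambda k}\|g\|$ and $\varphi_{k+1}=S\varphi_k+\psi_{k+1}$.

On $[t_k,t_{k+1}]$ let $\rho$ be the sum of $\rho^{k+1}$, $\rho^{k+2}$, and the homogeneous solution with initial value $\varphi_k(M^{-k}\,\cdot)$. By the recursion the pieces agree at the times $t_k$, and by the equation so do their time derivatives. Thus $\cL_E\rho=g$ and $\|\rho\|_{r^\lambda}\le C\|g\|_{r^\lambda}$. We take $\cR_Eg=\operatorname{Re}\rho$.
\end{proof}

\section{The Contraction Mapping}\label{con}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Let $\Phi$ be the family constructed from $f_0$ in Section \ref{red}. Choose $\lambda\in(0,\delta/2)$ such that Lemma \ref{linexp} applies at every corner, and put $m=r^{\lambda\chi_4}$. Without corners this means $m=1$. Since
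\[
t\partial_t\log m=\tfrac\lambda4\chi_4+O(r|\log r|/a),\qquad r\partial_s\log m=O(r|\log r|/a),
\]
condition \eqref{weight} holds on each piece of $\Phi^0$ for small $T$.

\emph{Step 1: The error of $\Phi$.} For $|\xi|\le r^{1/2}$ we compare $\Phi$ with the exact solution $P+rE(\xi/r)$. By \eqref{h}, $[\cF(0)]_z\le C_1r^{\delta/2}$ there. For $r^{1/2}\le|\xi|\le5a$ the same bound follows from \eqref{L0}, because $\Phi-\Phi^0$ is exponentially small and $\omega\le C_1r^\delta$. Elsewhere $m=1$ and $\Phi=\Phi^0$. As $\lambda<\delta/2$, we obtain
\begin{equation}\label{res}
\|\cF(0)\|_m\le C_2\sqrt\eps+o(1),\qquad C_2=C_2(\alpha).
\end{equation}

\emph{Step 2: An approximate right inverse.} We set
\[
\cR g=\chi_3\,\cR_E(\chi_2g)+(1-\chi_1)\,\cL_0^{-1}\big((1-\chi_2)g\big).
\]
Here $\cL_0^{-1}$ is taken on each piece of $\Phi^0$, and the first term is computed in the coordinates $(t,\xi)$. This is legitimate because $\cF$ is invariant under time dependent reparametrization of $\Phi$, and the rescaled change of coordinates and its inverse are bounded in $C^{10}$.

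On the support of $\chi_3$ we have $m=r^\lambda$, and $\cL-\cL_E$ has norm at most $C_1a^\delta$ by \eqref{h}. On the support of $1-\chi_1$, the norm of $\cL-\cL_0$ is at most $C\sqrt\eps+o(1)$ by \eqref{L0}. The derivatives of the $\chi_j$ in the charts are $O(r/a)$, so commutators with them have norm $o(1)$. Since $\chi_3\chi_2+(1-\chi_1)(1-\chi_2)=1$, it follows that
\begin{equation}\label{par}
\|\cL\cR-\mathrm{Id}\|\le C\sqrt\eps+C_1a^\delta+o(1)\qquad\text{on }\mathbb F_m .
\end{equation}

\emph{Step 3: The fixed point.} The equation $\cF(\cR g)=0$ is equivalent to
\[
g=\mathcal K(g):=-\cF(0)-(\cL\cR-\mathrm{Id})g-\cQ(\cR g).
\]
Consider the ball $\|g\|_m\le4C_2\sqrt\eps$. At points with $|\xi|\le4a$ we have $[\cR g]_z\le C_1r^\lambda\|g\|_m$. By \eqref{Q}, these points contribute $o(1)$ to the Lipschitz constant of $\cQ\circ\cR$. At all other points the first term of $\cR g$ vanishes in the chart. There $[\cR g]_z\le Cm(z)\|g\|_m$ with $m\le1$, and \eqref{Q} holds with $C=C(\alpha)$. These points contribute $C\sqrt\eps$.

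With \eqref{par}, the Lipschitz constant of $\mathcal K$ on the ball is at most $C\sqrt\eps+C_1a^\delta+o(1)$. We choose first $\eps_0=\eps_0(\alpha)$, then $a$, and then $T$, so that this is at most $\frac12$ and the right-hand side of \eqref{res} is at most $2C_2\sqrt\eps$. Then $\mathcal K$ is a contraction of the ball into itself, and it has a fixed point $g$.

By Remark \ref{boot}, $\rho=\cR g$ is smooth. Thus $f=\Phi+r\rho N$ is a solution, and \eqref{est} follows from the bounds for $\Phi$ and $\rho$. If there are no corners, the terms with $a$, $C_1$, and $o(1)$ are absent. Then $T$ is restricted only by Lemma \ref{ref}, and $A=C\sqrt\eps$.
\end{proof}

\begin{prop}[Geometric Uniqueness]\label{unique}
There is $\eps_*=\eps_*(\alpha)>0$ such that two solutions with the same initial curve, which both satisfy \eqref{U} for small $t$, agree up to reparametrization as long as both exist.
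\end{prop}

\begin{proof}
Let $\eta=\eta(\alpha)$ be small, and take $\eps_*$ from Lemma \ref{reg} with $k=50$. Since $f_0$ is not constant, that lemma applies to both solutions $f^1,f^2$ on some interval $(0,T]$. Reparametrize them so that $\partial_tf^j=VN$. This only requires solving an ordinary differential equation, whose flow fixes the endpoints because $N$ is horizontal there. Then $|\partial_tf^j|\le C\eta r^{-3}$, and integration in time gives $d(f^j(t),f_0)\le C\eta r$. Differentiating $\partial_tf^1=-(\partial_s^2\kappa)N$ shows that $\Phi:=f^1$ is $C\eta$-straight.

By Lemma \ref{graph}, $f^2$ is a reparametrization of $\Phi+r\rho N$, where $\rho$ is smooth and $r^j|\partial_s^j\rho|\le C\eta$ for $j\le50$. The end tangents of the two solutions are close and hence equal. So $\cF(\rho)=0=\cF(0)$. Solving the first component for $\partial_t\rho$ bounds the time derivatives as well, and we get $\|\rho\|_1\le C\eta$ for the weight $m=1$. Lemma \ref{linflat}, \eqref{Q}, and \eqref{L0} now give
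\[
\|\rho\|_1\le C\|(\cL_0-\cL)\rho-\cQ(\rho)\|_1\le C\eta\|\rho\|_1 .
\]
Hence $\rho=0$ on $(0,T]$. If the solutions agree up to a time $t_0>0$, the same argument applies to $f^j(t_0+\cdot)$, which satisfy \eqref{U} for small times by smoothness. So they agree throughout.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $\|\kappa\|_\infty\le C_0\sqrt\eps/r$, then the ratio of length and chord is at most $1+C\eps$ on arcs of length at most $r$. After decreasing $\eps_0$, the solution in part 2 satisfies \eqref{U} on $(0,T]$, and Proposition \ref{unique} gives uniqueness.

Let a sequence of $(\eps,r_0)$-flat curves with compatible ends converge to $f_0$. On compact subsets of $(0,T]$, all derivatives of the curvature of the solutions are uniformly bounded, by Lemma \ref{reg} and Remark \ref{boot}. So are the lengths, since equicontinuity bounds the number of edges of the polygons in Lemma \ref{ref}. Hence every subsequence has a further subsequence whose constant speed parametrizations converge smoothly. The limit satisfies \eqref{est} and \eqref{U}, so it equals $f$.
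\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a subarc with arc length interval $J$ we have
\begin{equation}\label{osc}
1-\Big(\frac{\text{chord}}{\text{length}}\Big)^2=\frac1{2|J|^2}\iint_{J\times J}|\tau(x)-\tau(x')|^2\dd x\dd x' .
\end{equation}
This tends to zero uniformly as $|J|\to0$ if $\tau$ is continuous. The same holds if $\tau\in W_2^{1/2}$, because $|J|\ge|x-x'|$. In case 1, moreover, the means of $\tau$ over short intervals at an endpoint tend to the end direction. So $f_0$ is $(\eps,r_0)$-flat with compatible ends for every $\eps$, with $r_0$ depending on $\eps$. The corresponding solutions agree, and $L[f(t)]\le(1+C\sqrt\eps)L[f_0]$ for small $t$ by Lemma \ref{ref}.1. Length is lower semicontinuous, so $L[f(t)]\to L[f_0]$.

In case 2, $f_0$ is $\eps_0$-admissible and $[\cF(0)]_z\le C_1r^{\delta/2}$ everywhere. The existence proof then works with $m=r^\lambda$ on the whole curve. It gives $L[f(t)]\le(1+C_1r^\lambda)L[f_0]$, and the lengths converge again.

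It remains to prove \eqref{maxreg}, for which we may take $\eps$ and $T$ small. Let $Z$ be a grid consisting of points at the times $2^{-k}T$, spaced between $r/2$ and $r$ apart along $\Phi$. Their charts cover $(0,T]\times[0,1]$. Let $\bar\omega(z)$ be the supremum of $\omega$ over the chart at $z$. By Lemma \ref{ref}.3 and \eqref{osc},
\[
\bar\omega(z)^2\le Cr^{-2}\iint_{J'_z\times J'_z}|\tau(x)-\tau(x')|^2\dd x\dd x',
\]
where $\tau$ is the tangent of the prolongation of $f_0$ and $J'_z\supset J_z$ has length at most $Cr$. At each scale a pair $(x,x')$ lies in boundedly many of these squares, and in none if $Cr<|x-x'|$. Hence $\sum_Z\bar\omega^2$ is bounded by the square of a local $W_2^{1/2}$-seminorm of $\tau$, and is finite.

For $z=(t_0,\sigma_0)\in Z$, extend the chart coordinate $y$ to the whole curve and put
\[
m_z=(t_0/t)^{\eta_1}\exp\big(\eta_1\sqrt{1+y^2}\big)\qquad\text{for }t\le t_0 .
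\]
Since $|t\partial_t\log|\partial_\sigma\Phi||\le C\sqrt\eps\le\frac14$, we have $r|\partial_sy|\le1$, and $m_z$ satisfies \eqref{weight}. Also $\rho\in\mathbb E_{m_z}$, because $m_z\ge1$. We apply Lemma \ref{linflat} on $(0,t_0]$ to $\cL_0\rho=-\cF(0)+(\cL_0-\cL)\rho-\cQ(\rho)$ and absorb the last two terms. This gives
\[
[\rho]_z^2\le C\sum_{z'=(t',\sigma')\in Z,\ t'\le t_0}\frac{\bar\omega(z')^2}{m_z(z')^2}.
\]
For fixed $z'$, the sum of $m_z(z')^{-2}$ over $z$ is bounded by a product of geometric series. Therefore $\sum_Z[\rho]_z^2<\infty$. The chart at $z$ contributes at most $C([\rho]_z+\bar\omega(z))^2$ to the scale invariant integral \eqref{maxreg}, and the claim follows.
\end{proof}

\begin{rem}
By \eqref{osc}, condition \eqref{U} holds for small $t$ whenever the constant speed parametrizations of $f(t)$ converge to $f_0$ in $C^1$ or in $W_2^{3/2}$. Among such solutions, uniqueness requires no further assumption.
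\end{rem}

\section{Optimality of the Assumptions}\label{opt}

\begin{proof}[Proof of Theorem \ref{sharp}.1]
If $f_0$ is flat for every $\eps$, the solutions of Theorem \ref{main}.2 for different $\eps$ agree. So \eqref{est} gives $\|\kappa\|_\infty=o(1/r)$.

Conversely, assume this bound. Lemma \ref{reg} gives $\|V\|_\infty=o(r^{-3})$, and hence $d(f(t),f_0)=o(r)$ as in the proof of Proposition \ref{unique}. Prolong $f(t)$ and $f_0$ in the directions of the end tangents of $f(t)$, which do not depend on $t$. A subarc of the prolonged $f_0$ of small diameter $r$ has distance $o(r)$ from a subarc of the prolonged $f(r^4)$. The latter has curvature $o(1/r)$, so its length and chord are both $r+o(r)$. This gives \eqref{three} with $\eps\to0$ as $r\to0$.
\end{proof}

The total curvature $\int\kappa\dd s$ of a solution is constant in time, since the end tangents are. We show that a solution which starts near a smooth curve and lives long enough has the total curvature of that curve.

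\begin{lem}\label{turn}
Let $c$ be a smooth regular curve satisfying \eqref{angle}, and let $T>0$. There is $\eta(c,T)>0$ such that every solution which is smooth on $[0,T]$ and satisfies $d(f(0),c)<\eta$ and $L[f(0)]<L[c]+\eta$ has the same total curvature as $c$.
\end{lem}

\begin{proof}
Constants may depend on $c$. Parametrize $c$ by arc length on $[0,L_0]$ and extend it smoothly to $\R$, straight outside a compact interval. Choose $b\in C_c^\infty(\R)$ such that $N=n_c+b\tau_c$ is horizontal at $0$ and $L_0$. For small $q_0$, the map $(\sigma,q)\mapsto c(\sigma)+qN(\sigma)$ is a local diffeomorphism with uniform bounds on the strip $\{|q|\le2q_0\}$. We give the strip the induced Euclidean structure and define on it
\[
W=\tau_c-q^2(\tau_c-bn_c).
\]
For small $q_0$ we have $|W|^2\le1-q^2$. The two fibres $\sigma\in\{0,L_0\}$ are mapped into $\R$. On them $\tau_c-bn_c=-iN$ is vertical, so $\operatorname{Re}W=\cos\alpha$.

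For small $\eta$, the curve $f(0)$ lifts to a curve in the strip which joins these fibres. The lift can be continued in time as long as $|q|\le q_0$. On it consider
\[
H(t)=\int\big(1-\langle W,\tau\rangle\big)\dd s\ge\tfrac12\int\big(|\tau-W|^2+q^2\big)\dd s .
\]
Line integrals are continuous under uniform convergence with bounded length, so $H(0)\to0$ as $\eta\to0$.

The energy $L[f]-\cos\alpha\,(f(t,1)-f(t,0))$ has derivative $-\int(\partial_s\kappa)^2\dd s$ and is at least $(1-|\cos\alpha|)L[f]$. Thus $L[f(t)]\le C$. In $H'$ the boundary terms $\langle\partial_tf,\tau-W\rangle$ vanish, because $\partial_tf$ is horizontal at the ends. Integrating by parts with \eqref{flux}, we find
\[
H'\le-\int(\partial_s\kappa)^2\dd s+\Big|\int\partial_s(\operatorname{curl}W)\,\partial_s\kappa\dd s\Big|\le-\tfrac12\int(\partial_s\kappa)^2\dd s+C .
\]
Let $t_1\le T$ be small, and choose $\eta$ with $H(0)\le t_1$. The lift has length bounded below and $|\partial_sq|\le C$. Reaching $|q|=q_0$ would therefore force $H\ge1/C$. Consequently the lift exists on $[0,t_1]$ with $H\le Ct_1$, and $\int(\partial_s\kappa)^2\dd s\le C$ at some time $t_2\le t_1$. These constants do not depend on $t_1$.

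At time $t_2$ the oscillation of $\kappa$ is bounded. If $\min|\kappa|$ were large, the centre of curvature $f+n/\kappa$, whose speed is $|\partial_s\kappa|/\kappa^2$, would be almost constant. Then $f(t_2)$ would lie in a tiny disc, and its lift could not join the two fibres. Hence $|\kappa|\le C$.

So $\tau-W$ and $q$ are uniformly Lipschitz along $f(t_2)$, with $L_2$-norms at most $C\sqrt{t_1}$. For small $t_1$, the angle between $\tau$ and $\tau_c(\sigma)$ is then uniformly small, and by \eqref{angle} it vanishes at both ends. The total curvatures of $f(t_2)$ and $c$ therefore agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.2]
Let $c_0$ be a smooth regular curve which satisfies \eqref{angle} and \eqref{flux} and contains a segment. Fix a smooth loop of length $1$ which can replace a piece of a line and whose tangent turns by $2\pi$. Insert copies of it, scaled by factors $h_k\le2^{-k}$, at disjoint places of the segment which converge monotonically to one of its interior points. Let $c_k$ be the curve with the first $k$ loops, and $f_0$ the curve with all of them. We choose the $h_k$ successively so small that
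\[
d(f_0,c_k)+L[f_0]-L[c_k]\le C\sum_{j>k}h_j<\eta(c_k,1/k)\qquad\text{for all }k\ge1 .
\]
In arc length, the tangent of $f_0$ is a smooth function plus $\sum_kv((s-s_k)/h_k)$, with a fixed $v\in C_c^\infty(\R;\C)$. For $1\le\gamma<\frac32$, the $k$-th term has $W_2^{\gamma-1}$-norm at most $Ch_k^{3/2-\gamma}$. Hence $f_0\in W_2^\gamma$ for all $\gamma<\frac32$.

Suppose that $f$ is a solution on $(0,T]$ with initial curve $f_0$ and $L[f(t)]\to L[f_0]$. For each $k>1/T$, Lemma \ref{turn} applies to $c_k$ and $f(t'+\cdot)$ on $[0,1/k]$, if $t'>0$ is small enough. The total curvature of $f$ would thus equal that of $c_0$ plus $2\pi k$ for every large $k$, which is impossible.
\end{proof}

\end{document}
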